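\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\ldb}{\llbracket}
\newcommand{\rdb}{\rrbracket}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Domains having prescribed length sets]{On monoid algebras and almost Dedekind domains \\ having prescribed length sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct completely integrally closed monoid algebras, one-dimensional monoid algebras, and almost Dedekind domains that satisfy the ascending chain condition on principal ideals and have all nonempty subsets of $\nn_{\ge 2}$ among their length sets. Moreover, we prove that every nontrivial reduced commutative semigroup is the image of an almost Dedekind domain under a transfer homomorphism. Thus, almost Dedekind domains realize every nontrivial system of length sets that occurs in the commutative setting.
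\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an integral domain or a commutative semigroup. The length set $\mathsf L(b)$ of an element $b$ records the integers $\ell$ such that $b$ is a product of $\ell$ atoms, and $\mathcal L(D)$ denotes the system of all these sets. In Noetherian domains and in Krull domains, length sets are finite and nonempty. Under the ascending chain condition on principal ideals (ACCP), the length sets of a domain are still nonempty, but they can be infinite.

Many realization results are known for finite length sets. Kainrath \cite{Ka99} proved that all finite nonempty subsets of $\nn_{\ge 2}$ occur in any Krull monoid with infinite class group and prime divisors in all classes. For integer-valued polynomials \cite{Fr13} and for numerical monoids \cite{GS18}, one can also prescribe a finite number of factorizations for each of finitely many lengths. Which families of sets are systems of length sets of monoids or domains is a standing problem \cite[Problem B]{GZ20}. Geroldinger and Zhong \cite{GZ22} showed that a family consisting of $\{0\}$, $\{1\}$, and finite nonempty subsets of $\nn_{\ge 2}$ is the system of a Dedekind domain whenever it is closed under sumsets.

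For infinite length sets, the closest earlier result is due to Geroldinger and Gotti \cite[Theorem 1.1]{GG25}. For a domain $D$ satisfying the ACCP, they found a positive monoid $M$ such that $D[M]$ satisfies the ACCP and has all nonempty subsets of $\nn_{\ge 2}$ as length sets. Their monoid has rank $2^{\aleph_0}$, so that $D[M]$ is infinite-dimensional, and they point out that $D[M]$ is not even seminormal. Our first theorem shows that each of these two features can be avoided in a monoid algebra, and that both can be avoided in an \emph{almost Dedekind domain}, that is, a domain whose localizations at nonzero primes are discrete valuation rings (DVRs). It also controls the number of factorizations of each length.

\begin{theorem} \label{1.1}
There exist a completely integrally closed monoid $M \subseteq \rr_{\ge 0}$ and a monoid $N \subseteq \qq_{\ge 0}$ with the following properties.
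\begin{enumerate}
\item Let $D$ be a domain satisfying the {\rm ACCP}. Then $D[M]$ satisfies the {\rm ACCP}, and it is (completely) integrally closed if $D$ is. For every nonzero map $\varphi \colon \nn_{\ge 2} \to \nn_0 \cup \{\aleph_0\}$, some $b_\varphi \in D[M]$ has exactly $\varphi(\ell)$ factorizations of length $\ell$ for every $\ell \ge 2$.

\item Every field has an extension field $K$ such that $K[N]$ is one-dimensional, satisfies the {\rm ACCP}, and has every nonempty subset of $\nn_{\ge 2}$ as a length set.

\item If $D$ is a field or a Krull domain, then $D[M]$ is contained in an almost Dedekind domain $R$ satisfying the {\rm ACCP} in which every $b_\varphi$ has the same factorizations as in $D[M]$. In particular, every nonempty subset of $\nn_{\ge 2}$ is a length set of $R$.
\end{enumerate}
\end{theorem}

The domain in (3) can be neither a Dedekind domain nor a nontrivial monoid algebra (Remark \ref{5.1}). Its construction yields the following much more general result, in which $H$ need not be torsion-free, cancellative, or atomic.

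\begin{theorem} \label{1.2}
Let $H$ be a commutative semigroup with identity that is not a group, and let $k$ be a field. Then there exist an almost Dedekind domain $R \supseteq k$ with $R^\times = k^\times$ and a transfer homomorphism $R \setminus \{0\} \to H/H^\times$. In particular, $\mathcal L(R) = \mathcal L(H)$. If $H$ is cancellative and satisfies the {\rm ACCP}, then $R$ satisfies the {\rm ACCP}.
\end{theorem}

Hence the realization problem for systems of length sets has the same answer for semigroups, monoids, domains, and almost Dedekind domains. We do not obtain an intrinsic description of these systems. However, we can extend the result of \cite{GZ22} to infinite sets, and we can select at will which of the sets realized in \cite{GG25} occur, apart from the singletons and $\nn_{\ge 2}$.

\begin{cor} \label{1.3}
Let $\mathcal L$ be a family consisting of $\{0\}$, $\{1\}$, and nonempty subsets of $\nn_{\ge 2}$. Suppose that
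\begin{enumerate}
\item[(a)] $\mathcal L$ is closed under sumsets, or
\item[(b)] $\mathcal L$ contains $\nn_{\ge 2}$ and all singletons $\{n\}$ with $n \in \nn_0$.
\end{enumerate}
Then $\mathcal L = \mathcal L(R)$ for an almost Dedekind domain $R$ satisfying the {\rm ACCP}.
\end{cor}

Factorizations in non-Noetherian almost Dedekind domains were studied in \cite{Gr74, CH18, CC26}. In a direction related to Theorem \ref{1.2}, Coykendall and Zafrullah \cite{CZ04} realized suitable monoids as the part of a domain generated by its atoms, without requiring the domain to be atomic. Our construction combines two known devices: adjoining a generic factorization of an element, as done by Roitman \cite{Ro93}, and adjoining a generic solution of a B\'ezout equation, in the spirit of Cohn, Samuel, and Kearnes \cite{Co68, Sa68, Ke}. The new point is that a homomorphism to an arbitrary semigroup can be carried through both operations by means of leading terms.

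Section \ref{sec:2} contains the required background. In Section \ref{sec:3}, we construct the monoids behind Theorem \ref{1.1}. Section \ref{sec:4}, which is independent of Section \ref{sec:3}, provides the almost Dedekind domains (Theorem \ref{4.5}). The three results above are deduced in Section \ref{sec:5}.

\section{Background} \label{sec:2}

\subsection{General Notation}

We write $\nn$ for the positive integers, $\nn_0 := \nn \cup \{0\}$, and $\ldb a,b \rdb := \{n \in \zz : a \le n \le b\}$. For $L \subseteq \nn_0$ and $n \in \nn_0$, the $n$-fold sumset of $L$ is denoted by $nL$, where $0L = \{0\}$. For a domain $R$, we set $R^\bullet := R \setminus \{0\}$, and all arithmetic notions for $R$ refer to this multiplicative monoid.

\subsection{Monoids and Ideals}

All semigroups are commutative and have an identity, which homomorphisms preserve. A \emph{monoid} is a cancellative semigroup. A semigroup $H$ is \emph{reduced} if its unit group $H^\times$ is trivial. In this case, a product equals $1$ only if all its factors do. We set $H_\red := H/H^\times$. An additive monoid $M$ with quotient group $G$ is \emph{completely integrally closed} if it contains each $x \in G$ for which there is $c \in M$ with $c + mx \in M$ for all $m \in \nn$. It is then \emph{root closed}, that is, it contains each $x \in G$ having a positive multiple in $M$.

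Let $R$ be a domain with quotient field $F$. A nonzero finitely generated ideal $J$ is a \emph{GV-ideal} if $J^{-1} := \{z \in F : zJ \subseteq R\}$ equals $R$. Products of GV-ideals are GV-ideals, and so are finitely generated ideals containing a GV-ideal. A \emph{$w$-prime} is a prime ideal, possibly zero, that contains no GV-ideal. By Zorn's lemma, an ideal containing no GV-ideal lies in an ideal that is maximal with this property. The latter ideals are prime, and they are the \emph{maximal $w$-primes} (also known as maximal $t$-ideals).

The domain $R$ is \emph{$t$-almost Dedekind} \cite{Kg89} if $R_P$ is a DVR for every nonzero maximal $w$-prime $P$. If so, every nonzero $w$-prime is a maximal $w$-prime. Fields are $t$-almost Dedekind. So are Krull domains, whose nonzero $w$-primes are the primes of height one.

\subsection{Factorizations}

Let $S$ be a semigroup. An \emph{atom} is a non-unit that is not a product of two non-units. For a non-unit $s$, let $\mathsf L(s)$ be the set of all $\ell \in \nn$ such that $s$ is a product of $\ell$ atoms. We set $\mathsf L(s) := \{0\}$ for $s \in S^\times$, and $\mathcal L(S) := \{\mathsf L(s) : s \in S\}$. Factorizations into atoms are counted up to order and units. A subsemigroup of $S$ is \emph{divisor-closed} if it contains all divisors in $S$ of its elements.

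Let $H$ be a reduced semigroup. A homomorphism $\theta \colon S \to H$ is \emph{local} if $\theta^{-1}(1) = S^\times$. It is a \emph{transfer homomorphism} if it is local and surjective and if, whenever $\theta(r) = bc$ with $r \in S$ and $b,c \in H$, there are $s,t \in S$ such that $r = st$, $\theta(s) = b$, and $\theta(t) = c$. The canonical map $S \to S_\red$ is an example.

\subsection{Some Preliminary Results}

The following lemma is standard (compare \cite[Section 3.2]{GH06}).

\begin{lemma} \label{2.1}
Let $\theta \colon S \to H$ be a local homomorphism to a reduced semigroup.
\begin{enumerate}
\item If $\theta$ is a transfer homomorphism, then $\mathcal L(S) = \mathcal L(H)$.
\item If $S$ and $H$ are monoids and $H$ satisfies the {\rm ACCP}, then so does $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By definition, $s$ is an atom if and only if $\theta(s)$ is an atom. By induction, every decomposition of $\theta(s)$ into finitely many factors lifts to $s$. Hence $\mathsf L(s) = \mathsf L(\theta(s))$, and the claim follows from surjectivity.

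(2) If $s = s't$ with $t \notin S^\times$, then $\theta(t) \ne 1$, and cancellativity gives $\theta(s)H \subsetneq \theta(s')H$.
\end{proof}

Let $D$ be a domain, and let $M \subseteq \rr_{\ge 0}$ be a monoid. The \emph{exponents} of a nonzero element $f = \sum c_m X^m$ of $D[M]$ are the $m$ with $c_m \ne 0$. The largest is $\deg f$ and the smallest is $\ord f$. Both are additive on products. We will use three facts.
\begin{itemize}
\item[(i)] $D[M]$ is a domain with unit group $D^\times$, and the divisors of $X^m$ have the form $uX^{m'}$ with $u \in D^\times$. Thus, the factorizations of $X^m$ correspond to those of $m$ in $M$. This follows from the additivity of $\deg$ and $\ord$.
\item[(ii)] If $D$ and $M$ satisfy the ACCP, then so does $D[M]$. Indeed, the leading coefficient and the degree define a local homomorphism $D[M]^\bullet \to (D^\bullet)_\red \times M$.
\item[(iii)] For any torsion-free monoid $M$, the domain $D[M]$ is integrally closed if and only if $D$ is integrally closed and $M$ is root closed. It is completely integrally closed if and only if $D$ and $M$ are \cite[\S 12]{Gi84}.
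\end{itemize}

\section{Realization Results for Monoids and Monoid Algebras} \label{sec:3}

We begin with a monoid that has one element with prescribed factorizations and no further relations. For finitely many distinct lengths, it is the monoid of \cite[Proposition 3.1]{GZ22}.

Let $(\ell_i)_{i \in I}$ be a nonempty family in $\nn_{\ge 2}$. Let $G$ be the abelian group with generators $e$ and $u_{i,j}$, for $i \in I$ and $j \in \ldb 1, \ell_i \rdb$, and with relations
\begin{equation} \label{eq:rel}
u_{i,1} + \dots + u_{i,\ell_i} = e \qquad (i \in I).
\end{equation}
Then $G$ is free, with a basis formed by $e$ and the $u_{i,j}$ with $j < \ell_i$. For $x = ne + \sum m_{i,j} u_{i,j} \in G$, the integers
\begin{equation} \label{eq:nu}
\nu(x) := n + \sum_{i \in I} \min_j m_{i,j} \quad \text{and} \quad n_{i,j} := m_{i,j} - \min_{j'} m_{i,j'}
\end{equation}
are unchanged by the relations, and so they depend only on $x$. We call $x = \nu(x) e + \sum n_{i,j} u_{i,j}$ the \emph{normal form} of $x$, and we set $\sigma(x) := \sum n_{i,j}$. The \emph{monoid of the family} $(\ell_i)_{i \in I}$ is the monoid $W$ generated by all the $u_{i,j}$. Clearly, $W = \{x \in G : \nu(x) \ge 0\}$.

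\begin{prop} \label{3.1}
With the above notation, the following statements hold.
\begin{enumerate}
\item $W$ is reduced, is completely integrally closed, and satisfies the {\rm ACCP}.
\item The $u_{i,j}$ are pairwise distinct and are the atoms of $W$. The factorizations of $e$ are precisely those in \eqref{eq:rel}.
\item If $L = \{\ell_i : i \in I\}$, then $\mathsf L(x) = \sigma(x) + \nu(x) L$ for all $x \in W$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:nu}, we have $\nu(x+y) \ge \nu(x) + \nu(y)$, and equality implies that $\sigma(x+y) = \sigma(x) + \sigma(y)$. Hence adding a nonzero element of $W$ to $x \in W$ strictly increases $(\nu(x), \sigma(x))$ in the lexicographic order of $\nn_0^2$. Therefore $W$ is reduced and satisfies the ACCP.

Let $c \in W$ and $x \in G$. For each $i$, some coefficient $n_{i,j}$ in the normal form of $x$ vanishes. Thus, \eqref{eq:nu} gives $\nu(c + mx) \le \nu(c) + \sigma(c) + m\nu(x)$ for all $m \in \nn$. If $c + mx \in W$ for all $m$, it follows that $\nu(x) \ge 0$.

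(2) and (3). By \eqref{eq:nu}, the expressions of $x \in W$ as a sum of generators are exactly the sums $\sum (n_{i,j} + m_i) u_{i,j}$ with $m_i \in \nn_0$ and $\sum m_i = \nu(x)$. Since $\ell_i \ge 2$, each $u_{i,j}$ is its own normal form, so it has only the trivial expression. All assertions follow.
\end{proof}

A submonoid of $\qq_{\ge 0}$ has only countably many length sets. In rank one, we therefore encode a set $L$ in the coefficient $t$ of the binomial $X^3 - tX^2$, by specifying which roots of $t$ lie in the coefficient field. Adjoining roots of $t$ in order to factor $X - t$ was used in \cite{GKP26} to destroy atomicity. The use of prime denominators to separate generators goes back to \cite{Gr74} and also underlies \cite{GG25}.

Choose pairwise distinct primes $p_2, q_2, p_3, q_3, \ldots$ with $p_\ell \ge \ell$ and $q_\ell > 3\ell^2$. For each $\ell \ge 2$, choose a rational $a_\ell \in (1/\ell, 2/\ell)$ with denominator $q_\ell$, and set $b_\ell := 2 - (\ell-1)a_\ell > 2/\ell$. Let $N$ be the monoid generated by the sets
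\[
A_\ell := \Big\{ a_\ell, \, a_\ell + \frac{1}{p_\ell} \Big\} \quad \text{and} \quad B_\ell := \Big\{ b_\ell + \frac{j}{p_\ell} : j \in \ldb 0, p_\ell - \ell + 1 \rdb \Big\} \qquad (\ell \ge 2).
\]
A \emph{representation} of $x \in N$ expresses $x$ as a sum of elements taken from these sets. Its \emph{$\ell$-part} consists of the summands taken from $A_\ell$ and $B_\ell$. If there are $\alpha$ and $\beta$ of them, respectively, then we say that the $\ell$-part has \emph{type} $(\alpha, \beta)$. Its sum is
\begin{equation} \label{eq:part}
\alpha a_\ell + \beta b_\ell + \frac{j}{p_\ell} = 2\beta + \big(\alpha - (\ell-1)\beta\big) a_\ell + \frac{j}{p_\ell}
\end{equation}
for some $j \in \ldb 0, \alpha + \beta(p_\ell - \ell + 1) \rdb$. The type $(\ell-1,1)$ shows that $2, 3 \in N$.

\begin{lemma} \label{3.2}
The following statements hold.
\begin{enumerate}
\item Suppose that $q_\ell$ does not divide the denominator of $x \in N$. Then a nonempty $\ell$-part of a representation of $x$ has sum at least $2$. If its sum is at most $3$, then it has type $(\ell-1, 1)$.
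\item $N$ satisfies the {\rm ACCP}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the sum $y$ of the $\ell$-part is at most $3$. The prime $q_\ell$ occurs in no denominator of the other parts, so $q_\ell \mid \alpha - (\ell-1)\beta$ by \eqref{eq:part}. Each summand of $y$ exceeds $1/\ell$, whence $\alpha + \beta < 3\ell$ and $|\alpha - (\ell-1)\beta| < 3\ell^2 < q_\ell$. Thus, $\alpha = (\ell-1)\beta$ and $\beta \ge 1$. Since $2\beta \le y \le 3$, we obtain that $\beta = 1$ and $y \ge 2$.

(2) Assume that $x_n = x_{n+1} + y_n$ with $x_n \in N$ and $0 \ne y_n \in N$ for all $n \in \nn$, and fix a representation of each $y_n$. By (1), the number of nonempty parts in any representation of $x_1$ is at most $x_1/2$ plus the number of primes dividing the denominator of $x_1$. Since $x_1 = y_1 + \dots + y_n + x_{n+1}$ for all $n$, only finitely many indices $\ell$ occur in the representations of all the $y_n$ together. Hence the $y_n$ have a positive lower bound, which contradicts $\sum_n y_n \le x_1$.
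\end{proof}

\begin{theorem} \label{3.3}
Every field $k$ has an extension field $K$ such that, for each nonempty $L \subseteq \nn_{\ge 2}$, there is $t \in K$ for which $X^3 - tX^2$ has length set $L$ in $K[N]$.
\end{theorem}

\begin{proof}
We may assume that $k$ is algebraically closed. For each nonempty $L \subseteq \nn_{\ge 2}$, let $\Gamma_L \supseteq \zz$ be the group generated by $\{1/p_\ell : \ell \in L\}$. Let $K$ be the quotient field of the group algebra $k[\bigoplus_L \Gamma_L]$, and write $t_L^\gamma$ for the monomial belonging to $\gamma \in \Gamma_L$.

Fix $L$, and set $t := t_L$ and $f := X^3 - tX^2$. The order with respect to $t$ is a homomorphism $v \colon K^\times \to \Gamma_L$ with $v(k^\times) = 0$ and $v(t) = 1$. For $\ell \in L$, the polynomial $Z^{p_\ell} - t$ splits into linear factors over $K$. We proceed in three steps.

\smallskip
\noindent \emph{Step 1: Any two exponents of a divisor $g$ of $f$ differ by an element of $\Gamma_L$.}

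Choose $n$ such that $g$ and $f/g$ are polynomials in $Y := X^{1/n}$. Then $g = cY^s h(Y)$, where $c \in K^\times$ and $h$ is a monic divisor of $Y^n - t$, say of degree $d$. Fix a root $\tau$ of $Y^n - t$ in an algebraic closure of $K$. All roots of $h$ lie in $k\tau$, so the coefficient of $Y^{d-j}$ in $h$ is $y = \zeta \tau^j$ for some $\zeta \in k$. If $y \ne 0$, then $y^n = \zeta^n t^j$ gives $j/n = v(y) \in \Gamma_L$.

\smallskip
\noindent \emph{Step 2: If $f = f_1 \cdots f_m$ with $m \ge 2$ and atoms $f_i$, then $m \in L$, and all exponents of the $f_i$ lie in the monoid generated by $A_m \cup B_m$.}

We have $\sum \ord f_i = 2$ and $\sum \deg f_i = 3$, whence $\deg f_i - \ord f_i \le 1$. If $\ord f_i = 0$, then $\deg f_i \in N \cap \Gamma_L \cap (0,1]$ by Step 1, contrary to Lemma \ref{3.2}(1). Thus, all exponents of the $f_i$ are positive.

For each $i$, choose an exponent $x_i$ of $f_i$ and a representation of $x_i$. By Step 1, $x_1 + \dots + x_m \in \Gamma_L \cap [2,3]$. By Lemma \ref{3.2}(1), the combined representation consists of a single $\ell$-part, which has type $(\ell-1,1)$. Let $(\alpha_i, \beta_i) \ne (0,0)$ be the type contributed by $x_i$. Replacing one $x_i$ by another exponent of $f_i$ leaves the other representations unchanged. These are nonempty and $m \ge 2$, so neither $\ell$ nor $(\alpha_i, \beta_i)$ changes. With $p := p_\ell$, it follows from \eqref{eq:part} that
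\[
f_i = X^{\alpha_i a_\ell + \beta_i b_\ell} \, g_i(X^{1/p}), \quad \text{where } g_i \in K[Z] \text{ and } \deg g_i \le n_i := \alpha_i + \beta_i(p - \ell + 1).
\]
Since $\sum \alpha_i = \ell - 1$ and $\sum \beta_i = 1$, we have $g_1 \cdots g_m = Z^p - t$ and $\sum n_i = p$. Hence $\deg g_i = n_i$ and $g_i(0) \ne 0$ for all $i$.

Some $\beta_i$ is zero, and for this index $0 < n_i < p$. Step 1 yields $n_i/p \in \Gamma_L$, which forces $\ell \in L$. Therefore every $g_i$ splits over $K$. Grouping its linear factors, we can write $f_i$ as a product of $\alpha_i$ elements $X^{a_\ell} h(X^{1/p})$ with $\deg h = 1$ and $\beta_i$ elements $X^{b_\ell} h(X^{1/p})$ with $\deg h = p - \ell + 1$. All of them are non-units of $K[N]$. As $f_i$ is an atom, $\alpha_i + \beta_i = 1$, and so $m = \ell$.

\smallskip
\noindent \emph{Step 3: Every $\ell \in L$ belongs to $\mathsf L(f)$.}

Grouping the linear factors of $Z^{p_\ell} - t$ as above, we write $f$ as a product of $\ell$ non-units, one of which has order $a_\ell$. By Lemma \ref{3.2}(2) and (ii), this product refines to a factorization into atoms, say of length $m \ge 2$. By Step 2, $a_\ell$ lies in the monoid generated by $A_m \cup B_m$. Thus, $q_\ell \mid p_m q_m$, and so $m = \ell$.

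In particular, $f$ is not an atom, and Steps 2 and 3 give $\mathsf L(f) = L$.
\end{proof}

\section{A Realization Result for an Arbitrary Semigroup} \label{sec:4}

The goal of this section is Theorem \ref{4.5}. We first introduce three kinds of ring extensions and show that they preserve the $t$-almost Dedekind property. Then we extend local homomorphisms along them.

\begin{lemma} \label{4.1}
Let $R$ be a domain.
\begin{enumerate}
\item For $a_1, \dots, a_n \in R^\bullet$, the ideal $J = (a_1, \dots, a_n)$ is a GV-ideal if and only if $\bigcap_i R[1/a_i] = R$.
\item If $R' \supseteq R$ is a domain that is flat over $R$, then GV-ideals of $R$ extend to GV-ideals of $R'$. Hence $w$-primes of $R'$ contract to $w$-primes of $R$.
\item If $P$ is a maximal $w$-prime and $g \in R \setminus P$, then $PR[1/g]$ is a $w$-prime of $R[1/g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The intersection equals $\bigcup_{m \ge 1} (J^m)^{-1}$.

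(2) This follows from (1), since flat base change commutes with finite intersections of submodules.

(3) By maximality, there is a finitely generated ideal $I \subseteq P$ such that $I + gR$ is a GV-ideal. Assume that $PR[1/g]$ is not a $w$-prime. After enlarging $I$, we may suppose that $IR[1/g]$ is a GV-ideal of $R[1/g]$. Then each $z \in I^{-1}$ lies in $R[1/g]$. Hence $z(I + gR)^m \subseteq R$ for some $m \ge 1$, and so $z \in R$. Thus, $I \subseteq P$ is a GV-ideal, a contradiction.
\end{proof}

Let $R$ be a domain with quotient field $F$. The following rings $R'$ will be called \emph{elementary extensions} of $R$.
\begin{enumerate}
\item[(E1)] $R' = R[T]$, where $T$ is an indeterminate.
\item[(E2)] $R' = R[U,V]$, where $U$ is an indeterminate, $r \in R^\bullet$, and $V = r/U$.
\item[(E3)] $R' = R[x_1, \dots, x_n]/(a_1x_1 + \dots + a_nx_n - 1)$, where the $x_i$ are indeterminates and $a_1, \dots, a_n \in R^\bullet$ generate a proper GV-ideal.
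\end{enumerate}
In each case, $R'$ is a domain that contains $R$ and is flat over $R$. In (E2), the elements $U^i$ with $i \ge 0$ and $V^j$ with $j \ge 1$ form an $R$-basis. In (E3), the $a_i$ generate the unit ideal of $R'$, and $R'[1/a_i]$ is a polynomial ring over $R[1/a_i]$. Thus, $R'$ is flat over $R$, and so it embeds into $R' \otimes_R F$, which is a polynomial ring over $F$.

We call an extension of domains $R \subseteq R'$ \emph{admissible} if both are $t$-almost Dedekind, $R'$ is flat over $R$, and $P' \cap R$ generates the maximal ideal of $R'_{P'}$ for every $w$-prime $P'$ of $R'$ with $P' \cap R \ne 0$. By Lemma \ref{4.1}(2), admissibility is transitive. The case (E1) of the next lemma is known (see \cite{Kg89}), but we include the argument.

\begin{lemma} \label{4.2}
Every elementary extension of a $t$-almost Dedekind domain $R$ is admissible.
\end{lemma}

\begin{proof}
We start with (E1). Let $Q$ be a nonzero $w$-prime of $R[T]$, and set $P := Q \cap R$. If $P = 0$, then $R[T]_Q$ is a localization of $F[T]$ at a nonzero prime, hence a DVR.

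Suppose that $0 \ne \pi \in P$. Then $P$ is a maximal $w$-prime. Assume that there is $g \in Q \setminus P[T]$. The ideal generated by $P$ and the coefficients of $g$ contains a GV-ideal. Hence, for a suitable $g_0 \in P[T]$, the coefficients of $f := g + T^{1 + \deg g} g_0 \in Q$ generate a GV-ideal $J$. Since $J^{-1} = R$, no nonzero element of $R/\pi R$ is annihilated by $J$. By McCoy's theorem, a zero-divisor of a polynomial ring is annihilated by a nonzero constant, so $f$ is not a zero-divisor modulo $\pi R[T]$. Now if $z\pi, zf \in R[T]$, then $(z\pi) f \in \pi R[T]$, whence $z \in R[T]$. Thus, $(\pi, f) \subseteq Q$ is a GV-ideal, a contradiction. Therefore $Q = P[T]$, and $R[T]_Q = R_P[T]_{PR_P[T]}$ is a DVR whose maximal ideal is generated by $P$.

By transitivity, every polynomial ring $B$ over $R$ in finitely many variables is an admissible extension of $R$. In cases (E2) and (E3), the ring $R'$ has a GV-ideal generated by elements $g$ for which the $R$-algebra $R'[1/g]$ is a localization of such a ring $B$. In (E3), take $a_1, \dots, a_n$. In (E2), take $U$ and $V$: we have $R'[1/U] = R[U^{\pm 1}]$ and $R'[1/V] = R[V^{\pm 1}]$, and comparing coefficients shows that these two rings intersect in $R'$.

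Let $P'$ be a nonzero maximal $w$-prime of $R'$. One of these elements $g$ lies outside $P'$. By parts (3) and (2) of Lemma \ref{4.1}, $Q := P'R'[1/g] \cap B$ is a $w$-prime of $B$. Moreover, $R'_{P'} = B_Q$ and $P' \cap R = Q \cap R$. Hence $R'_{P'}$ is a DVR, and $P' \cap R$ generates its maximal ideal if $P' \cap R \ne 0$. Thus, $R'$ is $t$-almost Dedekind. In particular, all its nonzero $w$-primes are maximal $w$-primes, and the proof is complete.
\end{proof}

\begin{lemma} \label{4.3}
Let $R$ be the union of a chain $(R_\alpha)$ of domains in which all inclusions are admissible.
\begin{enumerate}
\item If $P$ is a nonzero prime of $R$ such that every $P_\alpha := P \cap R_\alpha$ is a $w$-prime, then $R_P$ is a DVR whose maximal ideal is generated by any nonzero $P_\alpha$.
\item Every extension $R_\alpha \subseteq R$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $P_\alpha \ne 0$, and let $\pi \in P_\alpha$ be a uniformizer of $(R_\alpha)_{P_\alpha}$. By admissibility, $\pi$ is a uniformizer of $(R_\beta)_{P_\beta}$ for all $\beta \ge \alpha$. The union of these rings is $R_P$. Hence every nonzero element of $R_P$ is a unit times a power of the non-unit $\pi$.

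(2) As a direct limit of flat modules, $R$ is flat over each $R_\alpha$. By Lemma \ref{4.1}(2), part (1) applies to every nonzero $w$-prime of $R$.
\end{proof}

A \emph{tower} is a well-ordered chain of domains with elementary extensions at successor steps and unions at limit steps. If its first member is $t$-almost Dedekind, then all its inclusions are admissible, by Lemmas \ref{4.2} and \ref{4.3} and transfinite induction. The next lemma is the key to controlling the arithmetic along a tower.

\begin{lemma} \label{4.4}
Let $H$ be a reduced semigroup, $h \in H \setminus \{1\}$, and $\theta \colon R^\bullet \to H$ a local homomorphism. Let $R'$ be an elementary extension of $R$. In case {\rm (E2)}, suppose that $\theta(r) = bc$ with $b,c \in H \setminus \{1\}$.
\begin{enumerate}
\item $\theta$ extends to a local homomorphism $\theta' \colon R'^\bullet \to H$ such that $\theta'(T) = h$ in case {\rm (E1)}, and $\theta'(U) = b$ and $\theta'(V) = c$ in case {\rm (E2)}.
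\item Let $s \in R^\bullet$, where $s \notin rR$ in case {\rm (E2)}. Then all divisors of $s$ in $R'$ lie in $R$. In particular, $R'^\times = R^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is reduced, every homomorphism to $H$ sends units to $1$. For locality, it therefore suffices to check that $\theta'(f) = 1$ implies $f \in R^\times$.

\smallskip
\noindent \emph{Cases {\rm (E1)} and {\rm (E3)}.} We claim that there are homomorphisms
\[
\lambda \colon R'^\bullet \to R^\bullet \quad \text{and} \quad \delta \colon R'^\bullet \to (\nn_0, +)
\]
such that $\delta^{-1}(0) = R^\bullet$ and $\lambda$ is the identity on $R^\bullet$. Given these, $\theta'(f) := \theta(\lambda(f)) h^{\delta(f)}$ is a local extension of $\theta$, and (2) follows from the additivity of $\delta$. In (E1), we take the leading coefficient and the degree, so that $\theta'(T) = h$.

In (E3), let $\varepsilon_1, \dots, \varepsilon_n$ be the standard basis of $F^n$. The vectors $s_j := a_1 \varepsilon_j - a_j \varepsilon_1 \in R^n$, for $j \in \ldb 2,n \rdb$, form a basis of the hyperplane $\sum a_i x_i = 0$. For each $i \in \ldb 1,n \rdb$, the point $a_i^{-1} \varepsilon_i$ lies on the hyperplane $\sum a_i x_i = 1$. Thus, we have isomorphisms of $F$-algebras
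\[
\psi_i \colon R' \otimes_R F \to F[T_2, \dots, T_n], \qquad f \mapsto f\big(a_i^{-1} \varepsilon_i + T_2 s_2 + \dots + T_n s_n\big).
\]
Let $f \in R'^\bullet$. The polynomials $\psi_1(f), \dots, \psi_n(f)$ arise from one another by translations of the variables. Hence they have the same total degree $\delta(f)$ and the same homogeneous component $f^+$ of that degree. The coefficients of $\psi_i(f)$ lie in $R[1/a_i]$, so those of $f^+$ lie in $\bigcap_i R[1/a_i] = R$. Let $\lambda(f)$ be the coefficient of the lexicographically largest monomial of $f^+$. Then $\lambda$ and $\delta$ are homomorphisms. Moreover, $\delta$ vanishes on $R^\bullet$, and $\delta(f) = 0$ implies that $f = \lambda(f) \in R$. This proves the claim.

\smallskip
\noindent \emph{Case {\rm (E2)}.} We grade $R'$ by the exponent of $U$. The nonzero homogeneous elements are the $aU^i$ and the $aV^i$ with $a \in R^\bullet$ and $i \ge 0$. Set
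\[
\eta(aU^i) := \theta(a) b^i \quad \text{and} \quad \eta(aV^i) := \theta(a) c^i.
\]
Since $UV = r$ and $\theta(r) = bc$, we have $\eta(aU^iV^j) = \theta(a) b^i c^j$ for all $i,j \ge 0$. Thus, $\eta$ is multiplicative.

For $f \in R'^\bullet$, let $f^+$ be its homogeneous component of highest degree, and let $\delta(f)$ be the difference between the highest and the lowest degree occurring in $f$. Then $f \mapsto f^+$ is multiplicative and $\delta$ is additive on products. Hence $\theta'(f) := \eta(f^+) h^{\delta(f)}$ is a homomorphism that extends $\theta$ and has the required values. If $\theta'(f) = 1$, then $f$ is homogeneous because $h \ne 1$, it has degree zero because $b,c \ne 1$, and it lies in $R^\times$ because $\theta$ is local.

Finally, if $s = fg$ in $R'$, then $\delta(f) = \delta(g) = 0$. Up to order, $f = aU^i$ and $g = a'V^i$ with $a,a' \in R$ and $i \ge 0$. Then $s = aa'r^i$, and $s \notin rR$ forces $i = 0$. This applies to $s = 1$, since $\theta(r) \ne 1$.
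\end{proof}

\begin{theorem} \label{4.5}
Let $A$ be a $t$-almost Dedekind domain, $H \ne \{1\}$ a reduced semigroup, and $\theta_0 \colon A^\bullet \to H$ a local homomorphism. Then there exist an almost Dedekind domain $R \supseteq A$ with $R^\times = A^\times$ and a transfer homomorphism $\theta \colon R^\bullet \to H$ extending $\theta_0$. If $\theta_0$ is itself a transfer homomorphism, then $R$ can be chosen so that $A^\bullet$ is divisor-closed in $R^\bullet$.
\end{theorem}

\begin{proof}
We build a tower over $A$, extending $\theta_0$ by Lemma \ref{4.4} at successor steps and by taking unions at limit steps. All the resulting homomorphisms are local, and we denote them by $\theta$.

First, for each $h \in H \setminus \theta_0(A^\bullet)$, we adjoin an indeterminate with value $h$. This gives a domain $R_0$ on which $\theta$ is surjective. Suppose that $R_m$ has been constructed for some $m \in \nn_0$. We well-order the set consisting of
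\begin{enumerate}
\item[(a)] all triples $(r,b,c)$ with $r \in R_m^\bullet$, $b,c \in H \setminus \{1\}$, and $\theta(r) = bc$, such that $r$ is not a product of two elements of $R_m$ with values $b$ and $c$, and
\item[(b)] all proper GV-ideals $J$ of $R_m$.
\end{enumerate}
We treat its members one after another. For a triple $(r,b,c)$, we apply (E2) to the current ring, with $\theta(U) = b$ and $\theta(V) = c$. An ideal $J$ generates a GV-ideal of the current ring by Lemma \ref{4.1}(2), and we apply (E3) to this ideal if it is proper. Let $R_{m+1}$ be the domain obtained at the end, and set $R := \bigcup_{m \ge 0} R_m$.

The homomorphism $\theta \colon R^\bullet \to H$ is local and surjective. A decomposition $\theta(r) = bc$ lifts trivially if $b = 1$ or $c = 1$, and otherwise it lifts by (a). Thus, $\theta$ is a transfer homomorphism. By Lemma \ref{4.4}(2), we have $R^\times = A^\times$.

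Let $P$ be a nonzero prime of $R$. By (b), every GV-ideal of $R_m$ generates the unit ideal of $R$. Hence $P \cap R_m$ is a $w$-prime for every $m$, and $R_P$ is a DVR by Lemma \ref{4.3}(1). Therefore $R$ is almost Dedekind.

Now suppose that $\theta_0$ is a transfer homomorphism. Then no triple in (a) has $r \in A$. We show by transfinite induction that $A^\bullet$ is divisor-closed in every member of the tower. Limit steps are clear. If $A^\bullet$ is divisor-closed in the current ring, then an element $r \notin A$ of that ring divides no element of $A^\bullet$. Hence Lemma \ref{4.4}(2) applies to all $s \in A^\bullet$, and $A^\bullet$ is divisor-closed in the next ring as well.
\end{proof}

\section{Proofs of Theorems \ref{1.1} and \ref{1.2} and of Corollary \ref{1.3}} \label{sec:5}

In a direct sum of reduced monoids, each summand is divisor-closed, and the length set of an element is the sumset of the length sets of its components. The ACCP and the property of being completely integrally closed both pass to direct sums.

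\begin{proof}[Proof of Theorem \ref{1.1}]
(1) For each nonzero map $\varphi \colon \nn_{\ge 2} \to \nn_0 \cup \{\aleph_0\}$, choose a family in which every $\ell$ occurs exactly $\varphi(\ell)$ times. Let $W_\varphi$ be its monoid, with distinguished element $e_\varphi$. By Proposition \ref{3.1}, the monoid $M := \bigoplus_\varphi W_\varphi$ is completely integrally closed and satisfies the ACCP, and $e_\varphi$ has exactly $\varphi(\ell)$ factorizations of length $\ell$ in $M$.

The quotient group of $M$ has a basis of cardinality $2^{\aleph_0}$, formed by the elements $e_\varphi$ and the generators $u_{i,j}$ of the $W_\varphi$ with $j < \ell_i$. We map this basis to a $\qq$-linearly independent family of positive reals. After rescaling by positive rationals, the image of each such $u_{i,j} \in W_\varphi$ is less than $1/\ell_i$ times the image of $e_\varphi$. Then $u_{i,\ell_i}$ also has a positive image, and so we may regard $M$ as a submonoid of $\rr_{\ge 0}$. The assertions now follow from (i)--(iii), with $b_\varphi := X^{e_\varphi}$.

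(2) Let $N$ and $K$ be as in Theorem \ref{3.3}. Then $K[N]$ satisfies the ACCP by Lemma \ref{3.2}(2) and (ii). It is one-dimensional because it is integral over $K[X^2]$.

(3) We first observe that $A := D[M]$ is the union of a tower over $D$. Treating the maps $\varphi$ one after another, we adjoin $X^{e_\varphi}$ by (E1). Then, for each index $i$ belonging to $\varphi$, we set $v_j := u_{i,j+1} + \dots + u_{i,\ell_i}$, so that $v_0 = e_\varphi$, and for $j = 1, \dots, \ell_i - 1$ we adjoin
\[
X^{u_{i,j}} \quad \text{and} \quad X^{v_j} = X^{v_{j-1}}/X^{u_{i,j}}.
\]
This is an extension of type (E2), because $u_{i,j}$ is linearly independent of the exponents used earlier. Thus, $A$ is $t$-almost Dedekind.

We apply Theorem \ref{4.5} to the canonical map $A^\bullet \to (A^\bullet)_\red$. Since $A$ satisfies the ACCP by (1), so does the resulting almost Dedekind domain $R$, by Lemma \ref{2.1}(2). Since $A^\bullet$ is divisor-closed in $R^\bullet$, its elements have the same factorizations in $A$ and in $R$.
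\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
Apply Theorem \ref{4.5} to $A = k$ and the constant homomorphism $k^\times \to H_\red$, and use Lemma \ref{2.1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.3}]
Set $\mathcal L' := \mathcal L \setminus \{\{0\}, \{1\}\}$. In both cases, $\{2\} \in \mathcal L'$.

(a) We argue as in \cite{GZ22}. For $L \in \mathcal L'$, let $W_L$ be the monoid of the family $(\ell)_{\ell \in L}$. By Proposition \ref{3.1}, the monoid $H := \bigoplus_{L \in \mathcal L'} W_L$ satisfies the ACCP, and $\mathcal L \subseteq \mathcal L(H)$. Every length set of $H$ is a sum of sets $m + nL$ with $m,n \in \nn_0$ and $L \in \mathcal L'$, and so it belongs to $\mathcal L$. Now Theorem \ref{1.2} applies.

(b) Here we use a non-cancellative semigroup. Set $I := \{(L, \ell) : L \in \mathcal L', \, \ell \in L\}$ and $\ell_{(L,\ell)} := \ell$, and let $W$ be the monoid of this family. If $e$ is a sum of two or more nonzero elements of $W$, then by Proposition \ref{3.1} they arise from a partition of one of the sums \eqref{eq:rel}. Each of them has $\nu = 0$ and determines the index $i \in I$ of that sum. Using new symbols $e_L$ and $w^*$, we set
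\[
H := (W \setminus \{e\}) \sqcup \{e_L : L \in \mathcal L'\} \sqcup \{w^* : w \in e + W\},
\]
and we define $\omega \colon H \to W$ by $\omega(w) = w$, $\omega(e_L) = e$, and $\omega(w^*) = w$. Let $0$ act as the identity of $H$, and for nonzero $x,y \in H$ set
\[
x \circ y := \begin{cases} \omega(x) + \omega(y) & \text{if } \omega(x) + \omega(y) \ne e, \\ e_L & \text{if } \omega(x) + \omega(y) = e, \text{ with index } (L, \ell). \end{cases}
\]
Then $\omega(x \circ y) = \omega(x) + \omega(y)$. The commutative operation $\circ$ is associative. Indeed, for nonzero $x,y,z$, both bracketings give $\omega(x) + \omega(y) + \omega(z)$ if this sum differs from $e$. Otherwise, both give $e_L$, where $(L,\ell)$ is the common index of the three summands. Thus, $H$ is a reduced semigroup and $\omega$ is a local homomorphism.

We determine $\mathcal L(H)$. The elements $w^*$ and $u_{i,j}$ are atoms. If $w \in W$ and $\nu(w) = 0$, then every divisor of $w$ in $H$ is an element of $W$ with $\nu = 0$, whence $\mathsf L_H(w) = \{\sigma(w)\}$. The factorizations of $e_L$ are given by the sums \eqref{eq:rel} with indices $(L, \ell)$, whence $\mathsf L_H(e_L) = L$. Each remaining element has the form $w = e + y_1 + \dots + y_m$ with $m \ge 1$ and atoms $y_j$ of $W$. Since $\mathsf L_W(e) = \nn_{\ge 2}$, it has factorizations in $H$ of every length at least $m+2$. The factorizations
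\[
w = y_1 \circ \dots \circ y_j \circ (e + y_{j+1} + \dots + y_m)^* \qquad (j \in \ldb 1,m \rdb)
\]
provide the lengths $2, \dots, m+1$. Hence $\mathsf L_H(w) = \nn_{\ge 2}$, and so $\mathcal L(H) = \mathcal L$.

Let $\theta \colon R^\bullet \to H$ be as in Theorem \ref{1.2}. Then $\mathcal L(R) = \mathcal L$. The composite of $\theta$ and $\omega$ is a local homomorphism $R^\bullet \to W$, so $R$ satisfies the ACCP by Lemma \ref{2.1}(2).
\end{proof}

We end with comments on the sharpness of Theorem \ref{1.1} and with an example outside the ACCP setting.

\begin{remark} \label{5.1}
(1) Length sets of Dedekind domains are finite, so the domain in Theorem \ref{1.1}(3) cannot be Dedekind. Nor can it be a monoid algebra $D[M]$ with $M \ne \{0\}$. Indeed, suppose that $D[M]$ is a one-dimensional integrally closed domain satisfying the ACCP. The augmentation ideal is a nonzero prime with factor ring $D$, so $D$ is a field. The group algebra of the quotient group of $M$ is a localization of $D[M]$, and it is integral over a Laurent polynomial ring in as many variables as the rank of $M$. Hence $M$ has rank one. Being root closed, $M$ is a directed union of copies of $\nn_0$ or of $\zz$. Thus, $D[M]$ is a B\'ezout domain satisfying the ACCP, and so it is a principal ideal domain.

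(2) The field extension in Theorem \ref{1.1}(2) cannot be omitted. Over a countable field, the algebra of a submonoid of $\qq_{\ge 0}$ has only countably many length sets.

(3) Let $H = \{1, u, u^2\}$ with $u^3 = u^2$. Theorem \ref{1.2} yields an atomic almost Dedekind domain $R$ with $\mathcal L(R) = \{\{0\}, \{1\}, \nn_{\ge 2}\}$. Every element with value $u^2$ is a product of two elements with the same value, so $R$ does not satisfy the ACCP.
\end{remark}

\end{document}
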